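# Product separability for mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in the mapping class group of an orientable surface of finite type, every product of finitely many subsurface subgroups or multicurve stabilisers is separable. This is the counterpart for mapping class groups of Shepherd's theorem on virtually special groups, and it extends the work of Leininger–McReynolds from one subgroup to arbitrarily many. For closed surfaces, the separating quotients come from the action on the pro-2 completion of the surface group. We give applications to braid groups, to membership problems, and to the actions on the curve, arc and pants graphs.

## 1 Introduction

Our aim is to prove the following result.

**Theorem 1.1.** *Let $S$ be a connected orientable surface of finite type, and let $K_1,\dots,K_n<\mathrm{Mod}(S)$ be geometric subgroups. Then $K_1K_2\cdots K_n$ is separable in $\mathrm{Mod}(S)$.*

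Mapping classes fix the boundary pointwise and may permute punctures. For a subsurface $Y\subset S$, possibly disconnected, $\mathrm{Tw}(Y)$ is the subgroup generated by the Dehn twists about curves in $Y$. A subgroup is *geometric* if it contains some $\mathrm{Tw}(Y)$ with finite index. Examples are the images of mapping class groups of subsurfaces, and the stabilisers of finite collections of curves or arcs. A subset is *separable* if it is closed in the profinite topology.

Separability of products goes back to Ribes–Zalesskii, who treated finitely generated subgroups of free groups [RZ93]. Minasyan [Min06] and Minasyan–Mineh [MM25] extended this to quasiconvex subgroups of hyperbolic and relatively hyperbolic groups, and Mineh–Spriano [MS24] to stable subgroups of Morse local-to-global groups, all under separability hypotheses on the ambient group. Shepherd [She24] dispensed with negative curvature by proving that products of convex-cocompact subgroups of virtually special groups are separable.

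Mapping class groups resemble special groups, with curve stabilisers in the role of hyperplane stabilisers. Their finite quotients are much less well understood, and there is no counterpart of the canonical completion on which [She24] rests. Leininger–McReynolds [LM07] proved separability of individual geometric subgroups. Pro-$p$ separability properties were studied by Paris [Par09] and Wilkes [Wil20], and the procongruence curve complex by Boggi [Bog14]. We know of no result in the literature that covers products of arbitrarily many curve stabilisers.

For closed surfaces we prove a sharper statement, from which Theorem 1.1 follows.

**Theorem 1.2.** *Let $S$ be closed of genus at least two, and let $G$ be the pro-2 completion of $\pi_1S$. Every product of finitely many geometric subgroups is closed in the topology that $\mathrm{Mod}(S)$ inherits from the profinite group $\mathrm{Out}(G)$.*

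In particular, membership of such a product is determined by the outer actions on the nilpotent quotients of $\pi_1S$.

**Corollary 1.3.** *Every product of finitely many parabolic subgroups of a braid group is separable.*

**Corollary 1.4.** *Every product of finitely many geometric subgroups has decidable membership problem in $\mathrm{Mod}(S)$.*

### 1.1 Actions on graphs

Following [She24], a subset $B$ of an $H$-set is *$H$-separable* if each point outside $B$ has an orbit disjoint from $B$ under some finite-index subgroup of $H$. Shepherd showed that balls in the contact graph of a virtually special cubulated group have this property. We obtain the same conclusion for the graphs on which the contact graph was modelled.

**Corollary 1.5.** *Let $\mathrm{Mod}(S)$ act cocompactly on a graph with geometric vertex stabilisers, such as the curve graph, the arc graph or the pants graph. Then every ball in the graph is $\mathrm{Mod}(S)$-separable.*

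### 1.2 Ideas in the proof

By compactness, a mapping class in the closure of $K_1\cdots K_n$ is a word in mapping classes and in automorphisms of $G$ supported on subsurfaces. We call these automorphisms *letters*, and we remove them by induction. A letter supported on $Z$ can either be absorbed into another letter, or else the rest of the word gives a path of pro-2 curves which all cut $Z$. In the second case we project the path to $Z$, and deduce that the letter is a product of mapping classes and smaller letters (Proposition 6.1). This is a pro-2 substitute for the Lipschitz property of Masur–Minsky subsurface projections [MM00]. Words in subsurface letters also occur in the model theory of the curve graph [DKN20].

The difficulty is that a simple pro-2 curve can cross $\partial Z$ infinitely often, and its arcs in $Z$ need not be simple or disjoint. We follow a ray in the axis of one curve until the later curves stop following it. This produces an arc that is homologically disjoint from all the arcs of a later curve. A splitting theorem then replaces these arcs by simple ones. We use the prime 2 because arcs are converted into closed curves by reflecting in $\partial Z$.

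Some ingredients have precedents. Boggi–Zalesskii [BZ15] detect disjointness of curves by homology of finite covers; see also [WX26] on the profinite recognition of simple curves. Proposition 3.2 is in the spirit of Kropholler–Roller [KR88]. For closed curves, Section 4 is essentially Wilkes's classification [Wil20], and it uses the approximation method of Demushkin and Labute [Lab67]. The symmetry in Lemma 2.3(3) is that of Guirardel's core [Gui05].

### 1.3 Structure of the paper

Section 2 fixes notation. Section 3 builds splittings from vanishing cup products, and Section 4 recognises when a splitting comes from arcs and curves. Section 5 applies both to a doubled surface. Section 6 constructs the projection. The theorems are proved in Section 7 and the corollaries in Section 8.

## 2 Preliminaries

Subgroups of pro-2 groups are closed, and "cyclic" means isomorphic to $\mathbb Z_2$. Modules are profinite, and tensor products are completed and carry the diagonal action. The coefficient ring $\Lambda$ is $\mathbb F=\mathbb F_2$ unless we specify $\mathbb Z_2$.

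### 2.1 Modules and trees

An $\mathbb F[[A]]$-module $W$ over a pro-2 group $A$ is free if and only if $H_1(A;W)=0$. Freeness passes to subgroups, inverse limits and tensor products with arbitrary modules. It implies $W^A=0$ when $A$ is infinite. An induced module $\mathrm{Ind}_A^GJ$ has a direct summand over each clopen subset of $G/A$, and this summand is free over any subgroup acting freely on that subset. The same applies to tensor products of induced modules, over products of coset spaces.

A class $u\in H^1(G;M)$ determines an extension
$$0\to M\to\widetilde M\xrightarrow{\ \varepsilon\ }\Lambda\to0$$
and an affine $G$-space $\mathbb A(u)=\varepsilon^{-1}(1)$. A subgroup $A$ fixes a point of $\mathbb A(u)$ if and only if $u|_A=0$.

A *tree* $T$ is a profinite graph with closed edge set for which
$$0\to\Lambda[[E]]\to\Lambda[[V]]\to\Lambda\to0$$
is exact. An action on $T$ gives a class $u_T$ with coefficients in $\Lambda[[E]]$. We use the following standard facts [RZ00].

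- Connected subgraphs and non-empty intersections of subtrees are subtrees. A finite path without backtracking is embedded, and lies in every subtree containing its ends.
- For $U\subset E$ clopen, collapsing the components of $T-U$ gives a tree $T_U$ with edge set $U$.
- A finite 2-group fixes a point of the subdivided tree, and non-empty fixed sets are subtrees.
- A pro-2 group acting with finite quotient is the fundamental group of the quotient graph of groups.

A subgroup is *elliptic* if it fixes a vertex. A cyclic subgroup that is not elliptic is *hyperbolic*. It acts freely and has a unique minimal invariant subtree, its *axis*, which it shares with its open subgroups. If the axis has finite quotient, that quotient is a cycle and we call the axis a *line*. Proper subtrees of a line are finite segments.

**Lemma 2.1.** *Let $A$ act on a tree $T$.*

1. *$A$ is elliptic if and only if $u_T|_A=0$.*
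2. *If $A'\triangleleft A$ is open and $u_T$ induces the zero homomorphism $A'\to\mathbb F[[E/A']]$, then $A=A_vA'$ for some vertex $v$. In particular, $A$ is elliptic if all its elements are.*
3. *If $A=\langle a\rangle$ is cyclic, then $u_T|_A\in\mathbb F[[E/A]]$ is the image of the chain from any vertex $v$ to $av$. Its support, pulled back to $E$, is the edge set of the axis, or is empty if $A$ is elliptic.*

*Proof.* (1) Non-trivial finite orbits have even size. So an invariant element of augmentation one forces a fixed point in every finite quotient of $V$, and hence in $V$.

(2) The homomorphism is the connecting map in homology, so $T/A'$ is a tree, and $A/A'$ fixes one of its vertices. The last assertion follows by compactness as $A'$ shrinks.

(3) By (1), the class vanishes over an invariant clopen set $U$ exactly when $A$ preserves a component of $T-U$. ∎

### 2.2 Surface groups

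For a compact connected oriented surface $\Sigma$ with $\chi(\Sigma)<0$, let $\pi(\Sigma)$ be the pro-2 completion of $\pi_1\Sigma$. Its homology and cohomology agree with those of $\Sigma$ with local coefficients, so Poincaré–Lefschetz duality holds. The group is free if $\partial\Sigma\neq\emptyset$, and its infinite-index subgroups are always free [Ser97, §I.4]. Thus three-generator subgroups are free, and every cyclic subgroup lies in a unique maximal one, which is malnormal. We call maximal cyclic subgroups *curves*. The phrase *simple closed curve* keeps its topological meaning, and such curves are assumed essential.

The splitting along a multicurve $c$ is 2-efficient [Wil17, §3]. This means that the pro-2 groups of the pieces embed, and that the dual tree embeds in a pro-2 tree $T_c$ with the same quotient graph.

For the rest of this section, and in Section 3, $G=\pi(S)$ with $S$ closed of genus at least two. A simple closed curve generates a maximal cyclic subgroup, since it is primitive in the first or second lower central quotient. A *standard* curve or multicurve is the image of a topological one under an automorphism of $G$, and it has a dual tree by transport. A *standard pair* is a standard multicurve with two components.

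For $B<G$ cyclic, let $u_B\in H^1(G;\Lambda[[G/B]])$ be Poincaré dual to a generator of $H_1(B;\Lambda)=H_1(G;\Lambda[[G/B]])$. For a standard curve this is the class of the dual tree, up to a unit. For any $w\in H^1(G;W)$ we have
$$w\cup u_B=\pm w|_B\quad\text{in}\quad H^2(G;W\otimes\Lambda[[G/B]])=W_B=H^1(B;W).\tag{2.1}$$

**Definition 2.2** (Orthogonality). Curves $A,B$ are *orthogonal*, written $A\perp B$, if $u_A\cup u_B=0$ over $\mathbb F$. This relation is symmetric and depends only on conjugacy classes. By (2.1), it says that $A$ fixes a point of $\mathbb A(u_B)$.

The *elevations* of $B$ to an open subgroup $N$ are the classes in $H_1(N;\mathbb Z_2)$ of generators of the groups $N\cap gBg^{-1}$.

**Lemma 2.3.** *Let $A,B$ be curves.*

1. *If a non-trivial subgroup of $A$ fixes a point of $\mathbb A(u_B)$, then $A\perp B$.*
2. *If all elevations of $A$ and $B$ have intersection number zero in $\mathbb Z_2$, for a cofinal family of open normal subgroups, then $A\perp B$.*
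3. *Let $x,e$ be edges of trees $T,T'$ dual to standard multicurves. Then $x$ lies in the axis of $G_e$ if and only if $e$ lies in the axis of $G_x$, if and only if $(x,e)$ lies in the support of $u_T\cup u_{T'}\in\mathbb F[[(E\times E')/G]]$.*

In the situation of (3) we say that $x$ and $e$ *cross*. This is a closed condition.

*Proof.* (1) If $A$ is not conjugate to $B$, the fixed point is unique, so $A$ fixes it. If $A=B$, the fixed set is a coset of $\mathbb F\cdot[B]$. A generator of $B$ translates it by its algebraic self-intersection number, which is zero.

(2) Over $\mathbb Z_2$, the cup product is a measure on $(G/A\times G/B)/G$. By the transfer formula, the intersection number of two elevations to $N$ is a non-zero multiple of the mass of the corresponding clopen set. These sets form a basis of the topology.

(3) Combine (2.1) with Lemma 2.1(3). ∎

### 2.3 Automorphisms supported on subsurfaces

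A *domain* is a compact connected proper subsurface of $S$ with essential boundary curves. Annuli are allowed. Its *weight* is
$$\xi(Z)=3\,\mathrm{genus}(Z)+|\pi_0\partial Z|.$$
Cutting along an essential arc or a non-peripheral simple closed curve produces pieces of smaller weight.

**Definition 2.4** (The groups $\mathcal A$, $\mathcal A^0$ and $\mathcal B$). Take the pro-2 fundamental groupoid of $Z$ with objects in $\partial Z$. Let $\mathcal A(Z)$ be the compact group of its automorphisms that fix every path in $\partial Z$. It contains $\mathrm{Mod}(Z)$. Extension by the identity gives maps $\mathcal A(Y)\to\mathcal A(Z)\to\mathrm{Out}(G)$ for $Y\subset Z$, which we suppress from the notation.

Let $\mathcal A^0(Z)$ be the *abstract* subgroup generated by $\mathrm{Mod}(Z)$ and the groups $\mathcal A(Y)$ for domains $Y\subset Z$ of smaller weight.

Let $\mathcal B(Z)<\mathrm{Out}(G)$ be the product of $\mathcal A(Z)$ and the groups $\mathcal A(P)$, where $P$ runs over the complementary components of $Z$ that are pairs of pants.

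For an annulus, $\mathcal A(Z)=\mathbb Z_2$ and $\mathcal A^0(Z)=\mathbb Z$. Otherwise $\mathcal A(Z)$ maps onto the group of outer automorphisms of $\pi(Z)$ fixing the conjugacy class of each oriented boundary loop. Boundary subgroups are self-centralising, so the kernel consists of 2-adic boundary twists. Every $\mathcal A(Z)$ fixes the relative fundamental class of $Z$, and hence acts trivially on $H_2(G;\mathbb Z_2)$.

## 3 Crossings and splittings

For $A<G$ and an $A$-module $J$, a class in $H_1(A;J)=H_1(G;\mathrm{Ind}_A^GJ)$ has a Poincaré dual. We call this a *class carried by $A$*.

**Lemma 3.1** (Crossing Lemma). *Let $u\in H^1(G;M)$ and $u'\in H^1(G;M')$ be carried by $A$ and $A'$, where $M=\mathrm{Ind}\,J$ and $M'=\mathrm{Ind}\,J'$. Assume $\Lambda=\mathbb F$ or $J=J'=\Lambda=\mathbb Z_2$. Let $B$ be a cyclic subgroup meeting all conjugates of $A$ and $A'$ trivially, and suppose that $A,A'$ fix points $p,p'\in\mathbb A(u_B)$.*

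*If $gp\ne g'p'$, then $u\cup u'\in(M\otimes M')_G$ vanishes over an invariant neighbourhood of $(gA,g'A')$.*

*Proof.* Put $P=\Lambda[[G/B]]$. Since $u_B|_A=0$, we have $u\cup u_B=0$, and so $u|_B=0$ by (2.1). Likewise $u'|_B=0$.

Let $Q=\ker(\widetilde M\otimes\widetilde M'\to\Lambda)$, with extension class $w\in H^1(G;Q)$. Tensoring two $B$-fixed points shows that $w|_B=0$. Hence $w\cup u_B=0$, and $w$ lifts to a class $\tilde w\in H^1(G;Q\otimes\widetilde P)$.

There is an exact sequence
$$0\to M\otimes M'\to Q\to M\oplus M'\to0,\tag{3.1}$$
under which $w\mapsto(u,u')$. After tensoring with $\widetilde P$, its connecting map on $H^1$ is $(a,a')\mapsto u\cup a'-a\cup u'$.

Define sections $s:M\to M\otimes\widetilde P$ and $s':M'\to M'\otimes\widetilde P$ by $s(gj)=gj\otimes gp$ and $s'(gj')=gj'\otimes gp'$. We have $H^1(G;M\otimes P)=H_1(B;M)=0$, so $s_*u$ is the only lift of $u$. The same holds for $u'$. Thus $\tilde w$ maps to $(s_*u,s'_*u')$, and therefore
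$$u\cup s'_*u'-s_*u\cup u'=0.$$
The module $M\otimes M'\otimes P$ is a direct summand of $M\otimes M'\otimes\widetilde P$. So $u\cup u'$ is killed by multiplication by the equivariant $P$-valued function $(gA,g'A')\mapsto g'p'-gp$.

Take an invariant clopen set on which this function is nowhere zero. A non-trivial element of $A$ fixes only one point of $\mathbb A(u_B)$, so $G$ acts freely on this set. Choosing a continuous transversal identifies the map on coinvariants with multiplication by a nowhere-zero function. This is injective under either assumption on the coefficients. ∎

Let $A<G$ have infinite index. It is free, so $H_1(A;-)$ is left exact on finite modules and hence pro-representable [Gab62]. Passing to limits, there is a module $J_A$ with
$$\mathrm{Hom}_A(J_A,W)=H_1(A;W)$$
for all modules $W$. The identity of $J_A$ gives a *universal class* in $H_1(A;J_A)$. Finite generation of $A$ is not required. If $A$ is cyclic, then $J_A=\mathbb F$.

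**Proposition 3.2.** *Let $A_1,\dots,A_r$ be a malnormal family of non-trivial proper subgroups of $G$. Put $X=\bigsqcup G/A_i$ and $M=\bigoplus\mathrm{Ind}\,J_{A_i}$, and let $u\in H^1(G;M)$ be dual to the sum of the universal classes. Suppose that $u\cup u$ vanishes away from the diagonal of $X\times X$.*

1. *Each $A_i$ has a non-trivial subgroup on which $u$ vanishes.*
2. *If the $A_i$ are curves with $A_i\perp A_j$ for all $i,j$, then there is a unique $G$-tree with edge set $X$ and class $u$. Automorphisms of $G$ that permute the conjugates of the $A_i$ act on this tree.*

*Proof.* The $A_i$ have infinite index by malnormality. Write $J_i=J_{A_i}$. Malnormality also shows that $M/J_i$ is free over $A_i$, and that $M^{\otimes m}/\bigoplus\mathrm{Ind}(J_i^{\otimes m})$ is free over $G$.

*Step 1: local extensions.* By hypothesis, the image of $u$ in $H^1(A_i;M/J_i)$ has zero cap product with the universal class. For a finite quotient $W$ of $M/J_i$, it therefore pairs trivially with $H_1(A_i;W^\vee)$, and so vanishes in $H^1(A_i;W)$. By compactness it vanishes in $H^1(A_i;M/J_i)$. Hence there is an $A_i$-submodule $\widetilde J_i\subset\widetilde M$ which is an extension of $\mathbb F$ by $J_i$.

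*Step 2: uniqueness.* We claim that $\mathrm{Hom}_G(\widetilde M,W)=0$ if $W$ is free or has the form $\bigoplus\mathrm{Ind}_{A_i}^GJ_i'$. A homomorphism restricts to a map $M\to W$ that kills $u$. This corresponds to an element of the kernel of
$$\bigoplus_iH_1(A_i;W)\to H_1(G;W).$$
That kernel is zero in both cases, in the second because $W/J_i'$ is free over $A_i$. Since also $W^G=0$, the claim follows.

The kernel of $\widetilde M^{\otimes m}\to\mathbb F$ is an iterated extension of such modules. So there is at most one augmentation-preserving $G$-map $\widetilde M\to\widetilde M^{\otimes m}$.

*Step 3: existence for $m=2$.* Put $Q=\ker(\widetilde M^{\otimes2}\to\mathbb F)$ and $Q_i=\ker(\widetilde J_i^{\otimes2}\to\mathbb F)$. Compare the homology sequence of (3.1) over $G$ with the sum of the analogous sequences for $Q_i$ over $A_i$. On the terms $J_i\oplus J_i$, the comparison is an isomorphism. On the terms $J_i\otimes J_i$, it is surjective in degree one and injective in degree zero, since the quotient module is free. By the four lemma, $\bigoplus H_1(A_i;Q_i)\to H_1(G;Q)$ is surjective.

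Thus some $G$-map $M\to Q$ sends $u$ to the extension class of $\widetilde M^{\otimes 2}$. It extends to an augmentation-preserving map
$$\Delta:\widetilde M\to\widetilde M\otimes\widetilde M.$$

*Step 4: the vertex set.* By Step 2, $\Delta$ is coassociative and cocommutative with counit $\varepsilon$. So $\widetilde M^\vee$ is a commutative $\mathbb F$-algebra. Its squaring map is linear, unital and equivariant, and is therefore the identity, again by Step 2. Stone duality gives $\widetilde M=\mathbb F[[V]]$ for a profinite $G$-set $V$.

Neither $J_i$ nor $\mathbb F$ has a non-zero map to a free $A_i$-module, so neither does $\widetilde J_i$. Since $(\widetilde M/\widetilde J_i)\otimes\widetilde M$ is free over $A_i$, we get $\Delta\widetilde J_i\subset\widetilde J_i\otimes\widetilde J_i$. Thus $\widetilde J_i=\mathbb F[[L_i]]$ for a closed subset $L_i\subset V$. This module is not free, so some point of $L_i$ has non-trivial stabiliser in $A_i$. This proves (1).

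In case (2), $L_i$ has two points, and their difference generates $J_i$. The group $A_i$ fixes a point of $\mathbb A(u)$. This point lies in $\widetilde J_i$, because the quotient is free, so $A_i$ fixes both points of $L_i$. Join them by an edge and extend equivariantly. The resulting chain complex is $0\to M\to\widetilde M\to\mathbb F\to0$, so we have a tree. Uniqueness and naturality follow from Step 2. ∎

## 4 Cut systems

In this section and the next, $Z$ is a domain with $\chi(Z)<0$. Put $F=\pi(Z)$, and let $d_1,\dots,d_b$ be the oriented boundary loops. A *boundary line* is an element $\ell\in\bigsqcup F/\langle d_i\rangle$, and $\langle c_\ell\rangle$ denotes its stabiliser.

**Definition 4.1** (Cut systems). A *cut system* is an $F$-tree $T$ with finite quotient such that:

1. each $c_\ell$ fixes exactly one vertex or has a line as its axis;
2. each edge either has trivial stabiliser and lies in the axis of $c_\ell$ for exactly two $\ell$, or has cyclic stabiliser and lies in none of these axes;
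3. $F$ is not elliptic in $T_U$ for any edge orbit $U$.

The model is the tree $T_s$ dual to a system $s$ of disjoint essential arcs and non-peripheral simple closed curves.

**Lemma 4.2.** *Let $X$ be a free pro-2 group of finite rank, let $H=H_1(X;\mathbb Z_2)$, and let $d_1,\dots,d_b\in X$ with $b\ge1$. Then $(X;d_i)$ is the group of a compact oriented surface with its boundary loops, up to conjugacy, if and only if:*

1. *$\sum d_i=0$ in $H$, and $d_2,\dots,d_b$ are part of a basis;*
2. *the class $\omega$ of $d_1\cdots d_b$ in $\bigwedge^2(H/\langle d_1,\dots,d_b\rangle)$ is unimodular.*

*Proof.* Necessity is clear. For the converse, let $X_m$ denote the lower central series. Choose a symplectic basis for $\omega$, and conjugate $d_2,\dots,d_b$ to remove the terms $d_j\wedge H$. This gives a basis $x_i,y_i,d_2,\dots,d_b$ of $X$ with
$$d_1\cdots d_b\prod[x_i,y_i]\in X_3.$$
Suppose the product lies in $X_{m+1}$, where $m\ge2$. Multiply the $x_i,y_i$ by elements of $X_m$, and conjugate $d_2,\dots,d_b$ by elements of $X_m$. These operations change the product by an arbitrary element of $X_{m+1}/X_{m+2}$, since commutators with basis elements span that quotient. The successive corrections converge to a basis satisfying the surface relation. ∎

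**Proposition 4.3.** *Every cut system has the form $fT_s$ with $f\in\mathcal A(Z)$.*

*Proof.* The quotient graph of groups has free vertex groups, which have finite rank by Mayer–Vietoris. Each $d_i$ is conjugate to a finite closed word in this graph of groups. Together these words traverse each edge with trivial group twice, and no other edge.

First replace every cyclic edge group by the trivial group. The new fundamental group $\widetilde F$ is free, and $F$ is its quotient by one relator $\rho_e=yty't^{-1}$ for each cyclic edge $e$. Here $t$ is the edge letter, and $y,y'^{-1}$ are the two images of a generator. Since $H_2(F;\mathbb F)=0$, the $\rho_e$ are part of a basis of $H_1(\widetilde F;\mathbb Z_2)$. Write $\sum d_i=\sum n_e\rho_e$ in that group.

Each $n_e$ is odd. Otherwise, collapse all other edges and take a vertex group $X$ containing some of the $d_i$. These sum to zero in $H_1(X;\mathbb F)$. By condition (3), $X$ lies in an index-two subgroup of $F$. In the corresponding double cover, a non-empty proper set of boundary components is then null-homologous, which is impossible.

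We may therefore change the edge generators so that $\sum d_i+\sum\rho_e=0$. Now $(\widetilde F;d_i,\rho_e)$ satisfies Lemma 4.2, with the same $\omega$ as $Z$. Every edge has trivial group and is traversed twice. The two traversals have opposite directions, because the loops sum to zero.

Delete the edges one at a time, splicing the boundary words as we go. Call the current group and loops $(X;d_i)$. There are three cases.

- The edge separates. Then $X=X'\amalg X''$ and $d_1=yy'$, with $y\in X'$ and $y'\in X''$. The new loops are $y$ and $y'$, and $\omega$ is the direct sum of the two new classes.
- We have $X=X'\amalg\langle t\rangle$, with $d_1=ty$ and $d_2=t^{-1}y'$. The new loop is $yy'$. The group $X'$ with its loops is obtained from $X$ by killing $d_1$, that is, by capping a boundary component.
- We have $X=X'\amalg\langle t\rangle$ and $d_1=yty't^{-1}$. The new loops are $y$ and $y'$. Here $\omega=\omega'+t\wedge y'$, where $\omega'$ does not involve $t$. Unimodularity forces $y'$ to be primitive modulo $d_2,\dots,d_b$, and $\omega'$ to be unimodular modulo $y'$.

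In each case the conditions of Lemma 4.2 persist. So every vertex group, with its final loops, is the group of a surface $Z_v$. Add base points where the words were spliced, and extend the isomorphisms to groupoids so that boundary segments match. Gluing the $Z_v$ gives a surface $Z'$ and an isomorphism $\pi(Z')\to F$ respecting boundary loops, under which $T$ is dual to the gluing arcs and curves. Comparing ranks gives $Z'\cong Z$. By (3), the arcs are essential and the curves are non-peripheral. ∎

**Lemma 4.4.** *Let each of $s,s'$ be an essential simple arc or a non-peripheral simple closed curve in $Z$. If $f\in\mathcal A(Z)$ and $fT_s\cong T_{s'}$, then $f\in\mathcal A^0(Z)$.*

*Proof.* For arcs, each boundary line crossing lifts of $s$ is identified with its axis in $T_s$, and similarly for $s'$. The isomorphism of trees respects these identifications up to translation. Remove the translations by composing $f$ with 2-adic boundary twists and sliding the endpoints of $s'$. Then $f$ takes the groupoids of the pieces of $Z-s$ to those of $Z-s'$, respecting boundary segments.

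For curves, $f$ again takes pieces to pieces. It takes the edge generator to a unit power of the edge generator. In a piece that meets $\partial Z$, the homological relation among the boundary loops forces this unit to be one, for the boundary orientations.

In both cases, corresponding pieces have the same rank and the same boundary pattern, so they are homeomorphic. After composing with a mapping class, $f$ lies in the product of the groups $\mathcal A(Y)$ over the pieces $Y$ of $Z-s$. These have smaller weight. ∎

## 5 The doubled surface

Let $DZ$ be the double of $Z$. Put $\Gamma=\pi(DZ)$, and let $\Omega=\Gamma\rtimes\mathbb Z/2$ be its extension by the reflection. The group $\mathcal A(Z)$ acts on $\Omega$ by doubling.

The group $\Omega$ acts vertex-transitively on the tree $T_\partial$ dual to $\partial Z$. A base vertex $z_0$ has stabiliser $F$, and its edges are the boundary lines. Every edge $\ell$ has stabiliser $\langle c_\ell\rangle\times\langle r_\ell\rangle$, where the *reflection* $r_\ell$ inverts $\ell$. The midpoint of $\ell$ is therefore the only fixed point of $r_\ell$, and this stabiliser is the centraliser of $r_\ell$. Since $F$ is torsion-free, every involution in $\Omega$ is a reflection. We call the curves $\langle c_\ell\rangle$ *mirrors*. No reflection inverts a mirror.

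**Definition 5.1** (The graph $\mathcal G(Z)$). Consider $\Omega$-conjugacy classes of non-mirror curves in $\Gamma$. Two classes are *adjacent* if all members of one are orthogonal to all members of the other. A class is *simple* if it is adjacent to itself. The vertices of $\mathcal G(Z)$ are the classes that are simple or whose members are inverted by reflections.

An essential simple arc $s$ in $Z$ doubles to a simple vertex $Ds$.

**Lemma 5.2.** *If a vertex $\alpha$ has a neighbour, then it has a simple neighbour that is adjacent to every neighbour of $\alpha$.*

*Proof.* If $\alpha$ is simple, take $\alpha$ itself. Otherwise, represent it by a curve $\alpha$ inverted by a reflection $r$. The set $\mathcal N$ of non-mirror curves orthogonal to $\alpha$ is non-empty and $\Omega$-invariant. Suppose, for a contradiction, that no member of $\mathcal N$ is orthogonal to all of $\mathcal N$.

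The curve $\alpha$ fixes a point $p\in\prod_{\beta\in\mathcal N}\mathbb A(u_\beta)$. Let $A$ be the stabiliser of $p$ in $\Gamma$, which is a proper subgroup. By Lemma 2.3(1), any curve meeting $A$ non-trivially is orthogonal to $\mathcal N$, and so is not in $\mathcal N$. Thus each non-trivial element of $A$ fixes only $p$, and $A$ is malnormal.

The Crossing Lemma now verifies the hypothesis of Proposition 3.2 for $A$. So the class $u$ of that proposition vanishes on a non-trivial subgroup of $A$. This subgroup lies in a curve $\delta$, and $\delta<A$ by malnormality. For every curve $\alpha'<A$, the class $u_{\alpha'}$ is an image of $u$ by universality. Hence $\delta\perp\alpha'$. In particular $\delta\perp\alpha$. Since $\delta\notin\mathcal N$, it must be a mirror $\langle c_\ell\rangle$.

The construction of $A$ is canonical, so $r$ normalises $A$. Therefore $r_\ell Ar_\ell$ is a $\Gamma$-conjugate of $A$. It contains $\delta$, so it equals $A$. All elements of $A$ are elliptic in the tree dual to $\delta$, so $A$ is elliptic there by Lemma 2.1(2). Then $A\langle r_\ell\rangle$ fixes a point of this tree, which can only be the midpoint of $\ell$. This gives $\alpha=\delta$, a contradiction. ∎

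**Lemma 5.3.** *Each simple vertex $\delta$ determines a cut system $T(\delta)$ with one edge orbit. This assignment is $\mathcal A(Z)$-equivariant, and $T(Ds)=T_s$. If $\delta,\delta'$ are adjacent simple vertices, then $T(\delta)$ and $T(\delta')$ are collapses of a common cut system.*

*Proof.* Take one simple class, or two adjacent ones, and let $X$ be the set of their members. Proposition 3.2(2) gives an $\Omega$-tree $T$ with edge set $X$. Let $E_0\subset X$ consist of the curves that fix $z_0$ or whose axis in $T_\partial$ contains $z_0$.

Suppose that $\delta\in X$ is hyperbolic in $T_\partial$. We claim that $\delta$ crosses an edge $\ell$ of $T_\partial$ if and only if $r_\ell$ inverts $\delta$. If $r_\ell$ inverts $\delta$, it preserves the axis and so has its fixed point there. Conversely, the fixed set of $r_\ell$ in $T$ is $c_\ell$-invariant, so it contains every edge that crosses $\ell$. Thus $r_\ell$ normalises such a $\delta$, and it cannot centralise it. This proves the claim.

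The normaliser of $\delta$ is therefore dihedral, and its reflections form two conjugacy classes. So the axis of $\delta$ is a line with two edges in its quotient by $\delta$, and the normaliser is transitive on its vertices. It follows that the class of $\delta$ meets $E_0$ in one free $F$-orbit. Each member of this orbit crosses exactly two boundary lines at $z_0$.

If instead $\delta$ is elliptic in $T_\partial$, it fixes exactly one vertex. Its class meets $E_0$ in one $F$-orbit with cyclic stabilisers, and it crosses no boundary line.

The module $W=\mathbb F[[X]]/\mathbb F[[E_0]]$ is free over $F$. The image of $u_T$ in $H^1(F;W)$ vanishes on the boundary subgroups, so it comes from
$$H^1(Z,\partial Z;W)=H_1(F;W)=0.$$
As in Lemma 2.1(1), $F$ therefore preserves a component $T'$ of the subgraph $V(T)\cup E_0$.

Finally, $F$ is not elliptic in the collapse of $T$ to any one class. For hyperbolic $\delta$, some $c_\ell$ is hyperbolic there. For $\delta<F$, the restriction $u_\delta|_F$ is dual to the image of the non-zero class of $\delta$ under
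$$H_1(Z;\mathbb F[[\Gamma/\delta]])\to H_1(Z,\partial Z;\mathbb F[[\Gamma/\delta]]).$$
This map is injective, since boundary subgroups act freely on $\Gamma/\delta$.

Thus $T'$ has edge set $E_0$. Each $c_\ell$ acts freely on $E_0$, and its axis, if it has one, has finite quotient by the count above. So $T'$ is a cut system. The remaining assertions follow from the uniqueness in Proposition 3.2. ∎

**Proposition 5.4.** *Let $s,s'$ be essential simple arcs in $Z$, and let $h\in\mathcal A(Z)$. If $Ds$ and $hDs'$ lie in the same component of $\mathcal G(Z)$, then $h\in\mathcal A^0(Z)$.*

*Proof.* Take a path $\alpha_0,\dots,\alpha_m$ between them. Let $\delta_i$ be given by Lemma 5.2 for $\alpha_i$, with $\delta_0=\alpha_0$ and $\delta_m=\alpha_m$. Then $\delta_i$ is adjacent to $\alpha_{i+1}$, and hence to $\delta_{i+1}$.

By Lemma 5.3 and Proposition 4.3, there is $f_i\in\mathcal A(Z)$ such that $f_i^{-1}T(\delta_{i-1})$ and $f_i^{-1}T(\delta_i)$ are both dual to topological arcs or curves. Put $f_0=1$ and $f_{m+1}=h$. Lemma 4.4 gives $f_i^{-1}f_{i+1}\in\mathcal A^0(Z)$ for $0\le i\le m$. ∎

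We also need a criterion for adjacency. A *pro-2 arc* is a pair $\sigma=(\ell,\ell')$ of distinct boundary lines. Its double $D\sigma$ is the class of the curve containing $r_\ell r_{\ell'}$, which is a vertex of $\mathcal G(Z)$.

Choosing a point on each of the two lines gives a morphism in the pro-2 fundamental groupoid. Its *lifts* to finite 2-covers are $\mathbb Z_2$-homology classes relative to their endpoints. Two lifts that end on no common boundary component have a well-defined intersection number, independent of the chosen points.

**Lemma 5.5.** *Let $\sigma$ be a pro-2 arc, and let $\tau$ be a pro-2 arc or a non-peripheral curve in $F$. Suppose that in every finite regular 2-cover of $Z$, each lift of $\sigma$ has intersection number zero with each lift or elevation of $\tau$ that shares no boundary component with it. Then $D\sigma$ is adjacent to $D\tau$, or to the class of $\tau$, respectively.*

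*Proof.* Let $N<\Gamma$ be open and normal in $\Omega$, and take elevations to $N$ of members of the two classes. If they pass through a common mirror in this cover, the reflection in that mirror negates both homology classes and negates the intersection form. Their intersection number in $\mathbb Z_2$ is then zero. Otherwise it is, up to a non-zero factor, a signed sum of the intersection numbers in the hypothesis. Apply Lemma 2.3(2). ∎

## 6 Projecting paths to a subsurface

We return to $G=\pi(S)$. A standard curve *misses* a domain $Z$ if it is conjugate into the group of a component of $\overline{S-Z}$. Otherwise it *cuts* $Z$.

**Proposition 6.1.** *Let $h\in\mathcal B(Z)$ have factor $h_Z\in\mathcal A(Z)$, and let $\gamma_0$ be a simple closed curve that intersects $\partial Z$ essentially. Suppose that $\gamma_0,\gamma_1,\dots,\gamma_n=h\gamma_0$ all cut $Z$, and that consecutive curves form standard pairs. Then $h_Z\in\mathcal A^0(Z)$.*

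### 6.1 Non-annular domains

Assume $\chi(Z)<0$. Let $c$ be the multicurve $\partial Z$ with parallel components identified. Identify the edges at a vertex $z_0\in T_c$ representing $Z$ with the boundary lines of $Z$. Every edge of $T_c$ has an endpoint in $Gz_0$.

Let $\gamma$ be a standard curve that is hyperbolic in $T_c$. For an edge $x$ of $T_\gamma$, write $D_x\subset T_c$ for the axis of $G_x$. We call these the *axes of $\gamma$*. They need not be lines. A *turn* of $\gamma$ is a pair of distinct edges of one axis at a vertex of $Gz_0$. Translating it to $z_0$ gives a pro-2 arc, whose double we call a *shadow* of $\gamma$.

If $\gamma$ cuts $Z$ and is elliptic in $T_c$, then it is conjugate to a non-peripheral curve of $F$. Its class is simple by Lemma 2.3(2), and we take this class as the only shadow of $\gamma$.

**Lemma 6.2.** *No vertex of $D_x$ has valence one. Hence $D_x$ contains an infinite ray without backtracking.*

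*Proof.* Suppose that $e$ is the only edge of $D_x$ at $z$. Put $H=G_z$, the group of a surface with boundary. Let $H'=\Phi(H)$ and $H''=\Phi(H')$ be the successive Frattini subgroups.

The group $H$ acts freely on the edges of $T_\gamma$, and crossing is a closed condition. So $x$ has an $H''$-invariant clopen neighbourhood $U_0$ with two properties: its $H/H''$-translates are disjoint, and the only edges at $z$ that cross members of $U_0$ lie in $H''e$. Put $U=HU_0$.

For an $H''$-invariant clopen set $U_1\subset U_0$, evaluating $u_{T_\gamma}$ on $U_1$ gives a class $f\in H^1(H'';\mathbb F)$. It vanishes on every boundary component of the $H''$-cover except possibly the one given by $e$. The boundary components sum to zero, so it vanishes on that one too.

Thus $f$ is dual to an absolute class in $H_1(H'';\mathbb F)$. That class dies in $H_1(H';\mathbb F)$, so the corestriction of $f$ to $H'$ is zero. This corestriction is the evaluation of $u_{T_\gamma}$ on $H'U_1$. Varying $U_1$ and translating by $H$, we see that $H'\to\mathbb F[[U/H']]$ is zero.

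Lemma 2.1(2) gives $H=H_v\Phi(H)$ for a vertex $v$ of $(T_\gamma)_U$. So $H$ is elliptic in that tree. But $G_e<H$ has $x\in U$ in its axis, a contradiction. ∎

**Lemma 6.3.** *Let $\Sigma$ be a piece of a closed surface cut along a multicurve, and let $B<\Pi=\pi(\Sigma)$ be a non-peripheral cyclic subgroup. Let $\tau=(\ell,\ell')$ be a pro-2 arc in $\Sigma$, with dual class $\varphi\in H^1(\Pi;\mathbb Z_2[[\Pi]])$. If $c_\ell$ and $c_{\ell'}$ fix the same point of $\mathbb A(u_B)$ over $\mathbb Z_2$, then $\varphi|_B=0$. In particular, lifts of $\tau$ have intersection number zero with elevations of $B$.*

*Proof.* The Lefschetz dual of $B$ is a relative class on $(\Sigma,\partial\Sigma)$ that lifts $u_B|_\Pi$. Such a lift assigns a fixed point to each boundary subgroup, and these fixed points are unique. Its value on $\tau$ is the difference of the two fixed points, so it is zero. By the symmetry of equivariant intersection numbers, this value corresponds to $\varphi|_B\in\mathbb Z_2[[B\backslash\Pi]]$. ∎

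**Lemma 6.4.** *Let $\gamma',\gamma$ be a standard pair of curves cutting $Z$, with $\gamma'$ hyperbolic in $T_c$.*

1. *If $\gamma$ is elliptic in $T_c$, its shadow is adjacent to every shadow of $\gamma'$.*
2. *Suppose that $\gamma$ is hyperbolic. Let $R$ be a ray without backtracking in an axis of $\gamma'$, such that no axis of $\gamma$ contains a subray of $R$. Then some turn $\sigma$ along $R$ has $D\sigma$ adjacent to every shadow of $\gamma$.*

*Proof.* (1) Let $(\ell,\ell')$ be a turn of $\gamma'$. The axes of $c_\ell$ and $c_{\ell'}$ in $T_{\gamma\cup\gamma'}$ share a $\gamma'$-edge and contain no $\gamma$-edge. So they collapse to the same vertex of $T_\gamma$. Apply Lemmas 6.3 and 5.5.

(2) *Choice of the turn.* By compactness and convexity, for each edge of $R$ there is a later edge such that no axis of $\gamma$ contains both. So $R$ has a finite segment $I$, with end edges $e_-,e_+$ and an interior vertex in $Gz_0$, such that no axis of $\gamma$ through this vertex contains $e_-$ or $e_+$. Translate the vertex to $z_0$, and let $\sigma$ be the turn of $I$ there.

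Let $\tau=(\ell_1,\ell_2)$ be a turn at $z_0$ of an axis $D_x$ of $\gamma$, having no edge in common with $\sigma$. Take any open normal subgroup $N\triangleleft G$ small enough that:

- no edge of $Nx$ crosses $e_-$ or $e_+$;
- the finite tree $I\cup\ell_1\cup\ell_2$ embeds in $T_c/N$.

We claim that the lifts of $\sigma$ and $\tau$ to the $(N\cap F)$-cover of $Z$ have intersection number zero. We work in the closed surface group $N$, over $\mathbb Z_2$.

*An auxiliary element.* Let $c_\pm$ generate $N_{e_\pm}$, and put $B=\langle c_-c_+\rangle$. The axes of $c_-$ and $c_+$ in $T_{\gamma\cup\gamma'}$ share a $\gamma'$-edge and avoid $Nx$. Hence $B$ is elliptic in the collapse to $Nx$, which is the tree dual to the curve $N_x$ of $N$. It is also elliptic in the collapse of $T_c$ to $N\ell_1\cup N\ell_2$, since $I$ collapses to a point.

By (2.1), the groups $N_x$, $N_{\ell_1}$ and $N_{\ell_2}$ all fix points of $\mathbb A(u_B)$. Each of them is hyperbolic in one of the two trees just mentioned, so their conjugates meet $B$ trivially. Since $x$ crosses both $\ell_1$ and $\ell_2$, the Crossing Lemma shows that the three fixed points coincide.

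*The intersection number.* Cut the $N$-cover of $S$ along the curves given by $\ell_1$ and $\ell_2$. Let $\Sigma$ be the component containing the piece for $z_0$, and put $\Pi=\pi(\Sigma)$. Represent $\tau$ by a chain in the piece for $z_0$ that meets the boundary of this piece only at its ends. Let $\varphi$ be the cocycle given by equivariant intersection with this chain. By Lemma 6.3, its class vanishes on $B$.

Choose points $y_\pm$ on the lines $e_\pm$ in the pro-2 universal cover, and put $\lambda=\varphi(y_-,y_+)\in\mathbb Z_2[[\Pi]]$. The cocycle vanishes along both lines, so
$$\varphi(y_+,c_-c_+y_+)=(c_--1)\lambda.$$
Hence, for some $\mu\in\mathbb Z_2[[\Pi]]$,
$$(c_--1)\lambda=(c_-c_+-1)\mu=(c_--1)c_+\mu+(c_+-1)\mu.$$
Distinct edge stabilisers intersect trivially, so $c_-,c_+$ freely generate a free pro-2 group. The map $(\mu_1,\mu_2)\mapsto(c_--1)\mu_1+(c_+-1)\mu_2$ has kernel $H_1(\langle c_-,c_+\rangle;\mathbb Z_2[[\Pi]])=0$. Therefore $\mu=0$ and $\lambda=0$.

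The path from $y_-$ to $y_+$ over $I$ passes through the piece for $z_0$ once, along $\sigma$. So the augmentation of $\lambda$ is, up to sign, the intersection number in the claim. This proves the claim.

*Arbitrary covers.* Let $N_0\triangleleft F$ be open, and let $\tau$ be any turn of $\gamma$ at $z_0$ whose lift to the $N_0$-cover shares no boundary component with the lift of $\sigma$. Fix a decreasing cofinal sequence of subgroups $N$. The intersection numbers of $\sigma$ with $g\tau$ in the $(N\cap F)$-covers define a finitely additive function on the cosets $(N\cap F)g\subset N_0$. Its total mass is the intersection number in the $N_0$-cover.

By the claim, this function vanishes on all sufficiently small cosets about each $g\in N_0$. Finitely many such cosets partition $N_0$, so the total mass is zero. Lemma 5.5 completes the proof. ∎

*Proof of Proposition 6.1 when $\chi(Z)<0$.* The shadows of $\gamma_0$ are the doubles of the arcs of $\gamma_0\cap Z$, in minimal position. They lie in one component $\mathcal C$ of $\mathcal G(Z)$. The shadows of $\gamma_n$ are their images under $h_Z$. By Proposition 5.4, it suffices to find a shadow of $\gamma_n$ in $\mathcal C$.

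Suppose that all shadows of $\gamma_i$ lie in $\mathcal C$, with $i<n$. If $\gamma_i$ is elliptic, then all shadows of $\gamma_{i+1}$ lie in $\mathcal C$, by Lemma 6.4(1) or Lemma 2.3(2).

If $\gamma_i$ is hyperbolic, choose a ray $R$ in one of its axes by Lemma 6.2. If an axis of $\gamma_n$ contains a subray, then $\gamma_i$ and $\gamma_n$ share a shadow and we are done. Otherwise, let $j>i$ be the first index such that no axis of $\gamma_j$ contains a subray. Apply Lemma 6.4 to $\gamma_{j-1},\gamma_j$ and a subray of $R$. It gives a shadow of $\gamma_i$ adjacent to all shadows of $\gamma_j$, so these lie in $\mathcal C$. Repeating the argument, we reach $\gamma_n$. ∎

### 6.2 Annular domains

*Proof of Proposition 6.1 when $Z$ is an annulus.* Let $c$ be the core, so that $h$ is the $\lambda$-th power of the twist about $c$, with $\lambda\in\mathbb Z_2$. Put $b=\gamma_0$, and suppose that $\lambda\notin\mathbb Z$.

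We first show that an axis of $hb$ in $T_b$ contains an axis of $c$. With suitable generators,
$$hb=c_1^\lambda\cdots c_m^\lambda\, b,$$
where the $c_i$ generate the stabilisers of consecutive edges in a fundamental segment of the axis of $b$ in $T_c$. The axis of $hb$ in $T_c$ is a line $L$, and the elements $h(c_i)$ stabilise the edges of a fundamental segment of $L$. Let $e_1$ be the first of these edges, which is fixed by $h(c_1)=c_1$.

Let $v\in T_b$ be fixed by $b$. The displayed formula expresses the chain from $v$ to $(hb)v$ as a sum of $m$ chains. Since $\lambda\notin\mathbb Z$, the support of the $i$-th chain is the whole axis of $h(c_i)$, up to finitely many edges.

An edge of $T_b$ that crosses $e_1$ and another edge of $L$ also crosses a neighbour of $e_1$ in $L$, by convexity. Only finitely many edges do so. Otherwise the axes in $T_b$ of two distinct conjugates of $c$ would be the same line. Suitable powers of them would then agree on this line, and so be equal, contradicting malnormality.

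Thus, after passing to the quotient by $\langle hb\rangle$, only finitely many edges of the axis of $c_1$ can cancel. Supports are closed, so Lemma 2.1(3) shows that the axis of $hb$ contains the axis of $c_1$.

Next, suppose that $\gamma',\gamma$ is a standard pair, and that an edge $x'$ of $T_{\gamma'}$ crosses every edge of the axis of $c$ in $T_b$. Suppose that no edge of $T_\gamma$ does so. By compactness and convexity, this axis has two edges $e_\pm$ such that no edge of $T_\gamma$ crosses both. The axes of $G_{e_-}$ and $G_{e_+}$ in $T_{\gamma\cup\gamma'}$ then meet in a subtree that contains $x'$ and $cx'$ and has no $\gamma$-edge. So $c$ is elliptic in $T_\gamma$. By symmetry, $\gamma$ is elliptic in $T_c$, which means that it misses $Z$.

All the $\gamma_i$ cut $Z$. Working backwards from $\gamma_n$, each of them therefore has an axis in $T_b$ containing the axis of $c$. This is absurd for $\gamma_0=b$. ∎

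## 7 Proof of Theorem 1.1

We use the following consequence of [Wri24, Theorem 1.1]: on a closed surface of genus at least two, the simple closed curves that intersect a given one essentially span a connected subgraph of the curve graph.

**Lemma 7.1.** *Let $Z$ be a domain and $\mu\in\mathrm{Out}(G)$. Let $\mathcal W$ be the set of simple closed curves $\gamma$ such that $\mu\gamma$ misses $Z$.*

1. *Suppose that finitely many members of $\mathcal W$, at least two, have connected union in minimal position and fill a subsurface $W$. Then $\mu\pi(W)$ is conjugate into the group of a component of $\overline{S-Z}$.*
2. *The complement of $\mathcal W$ spans a connected subgraph of the curve graph.*

*Proof.* (1) Let $c$ be the multicurve determined by $\partial Z$. Its components are orthogonal to all curves that miss $Z$, so none of them is the $\mu$-image of one of the given curves. Each lift of a given curve to the universal cover therefore determines, through $\mu$, a unique fixed vertex of $T_c$. This vertex represents a complementary component of $Z$.

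Apply the Crossing Lemma with $B$ equal to each component of $c$. It shows that intersecting lifts determine the same vertex. The group $\pi_1W$ preserves a connected union of lifts, so $\mu\pi(W)$ fixes that vertex.

(2) We may assume $\mathcal W\neq\emptyset$. Some $c_0\in\mathcal W$ intersects no member of $\mathcal W$. Indeed, take a component of the intersection graph of $\mathcal W$. If it has one member, use that member. Otherwise, by (1), the subsurface it fills is proper, and any boundary curve of this subsurface will do.

The curves intersecting $c_0$ lie outside $\mathcal W$ and span a connected graph. Every other curve distinct from $c_0$ is disjoint from one of them. ∎

**Lemma 7.2** (Absorption). *Let $Y,Z$ be domains and $\mu\in\mathrm{Out}(G)$. If $\mu\gamma$ misses $Z$ for every simple closed curve $\gamma$ in $\overline{S-Y}$, then $\mu^{-1}\mathcal B(Z)\mu\subset\mathcal B(Y)$.*

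*Proof.* A standard curve in the group of a pair of pants is peripheral. Otherwise Lemma 5.3 and Proposition 4.3 would give a non-peripheral simple closed curve there. So a standard curve that misses $Z$ also misses each complementary pair of pants. It therefore suffices to treat $f=\mu^{-1}h\mu$ with $h\in\mathcal A(Z)$.

The automorphism $f$ fixes the conjugacy class of each oriented component of $\partial Y$. By Proposition 3.2(2), it acts on the dual tree. It acts trivially on $H_2(G;\mathbb Z_2)$, so it fixes the dual classes over $\mathbb Z_2$, and hence preserves the orientation of each edge orbit. Thus $f$ is a product of elements of $\mathcal A(Y)$ and of the groups $\mathcal A(W)$, for the complementary components $W$ of $Y$.

If $W$ is an annulus or a pair of pants, its factor lies in $\mathcal B(Y)$. Otherwise, Lemma 7.1(1) shows that $f$ restricts to a conjugation on $\pi(W)$. This subgroup is self-normalising, since it fixes a unique vertex. So the factor in $\mathcal A(W)$ is a product of 2-adic boundary twists, and these lie in $\mathcal A(Y)$. ∎

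*Proof of Theorem 1.2.* A product of geometric subgroups is a finite union of translates of products of groups $\mathrm{Tw}(Y)$. Each $\mathrm{Tw}(Y)$ is the product of the groups of its components. So we may assume that $K_i=\mathrm{Tw}(Y_i)$ for domains $Y_i$; a factor equal to $\mathrm{Mod}(S)$ makes the statement trivial. We regard $\mathrm{Mod}(S)$ as a subgroup of $\mathrm{Out}(G)$, as we may by [Par09].

Let $g\in\mathrm{Mod}(S)$ lie in the closure of $K_1\cdots K_n$. By compactness, $g\in\mathcal A(Y_1)\cdots\mathcal A(Y_n)$.

A *letter* is a pair $(Z,h)$ with $Z$ a domain and $h\in\mathcal B(Z)$. Its weight is $\xi(Z)$. Consider all expressions
$$g=w_1w_2\cdots w_n$$
in which $w_i$ is a finite word in elements of $K_i$ and in letters $(Z,h)$ with $\mathrm{Tw}(Z)<K_i$. We have just seen that one exists. Count the letters of each weight, and choose an expression that minimises these counts lexicographically, starting from the largest weight. We show that it has no letters, so that $g\in K_1\cdots K_n$.

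Suppose otherwise, and let $(Z,h)$ be the first letter. Solving for it gives
$$h=a_0f_1a_1\cdots f_ra_r,$$
where $a_j\in\mathrm{Mod}(S)$ and the $f_j\in\mathcal B(Z_j)$ are the inverses of the other letters. Put $\mu_j=a_0f_1a_1\cdots f_{j-1}a_{j-1}$, so that $\mu_1=a_0$ and $\mu_{r+1}=h$.

*Case 1: for some $j$, the curve $\mu_j\gamma$ misses $Z$ for every simple closed curve $\gamma$ in $\overline{S-Z_j}$.* By Lemma 7.2,
$$f_j'=\mu_j^{-1}h^{-1}\mu_jf_j\in\mathcal B(Z_j).$$
Replacing $h$ by $1$ and $f_j$ by $f_j'$ preserves the equation and removes a letter. This contradicts minimality.

*Case 2: for each $j$, there is a simple closed curve $\gamma_j$ in $\overline{S-Z_j}$ such that $\mu_j\gamma_j$ cuts $Z$.* Choose a simple closed curve $\gamma_0=\gamma_{r+1}$ that intersects $\partial Z$ essentially, and put $\mu_0=1$. Both $\gamma_0$ and $h\gamma_0$ cut $Z$. Since $f_j$ fixes $\gamma_j$, we have
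$$\mu_j\gamma_j=\mu_{j+1}(a_j^{-1}\gamma_j)\qquad(0\le j\le r).$$
Lemma 7.1(2), applied to $\mu_{j+1}$, joins this curve to $\mu_{j+1}\gamma_{j+1}$ through standard pairs of curves cutting $Z$. Concatenating these paths joins $\gamma_0$ to $h\gamma_0$. Proposition 6.1 now gives $h_Z\in\mathcal A^0(Z)$. So $h_Z$ is a word in elements of $\mathrm{Tw}(Z)$ and letters of smaller weight supported in $Z$.

The other factors of $h$ are letters of weight three, supported on complementary pairs of pants $P$, and $\mathrm{Tw}(P)<\mathrm{Tw}(Z)$. If there are any, they have smaller weight than $Z$ unless $Z$ is itself a pair of pants. In that case $S=Z\cup P$, and the same standard curves cut $Z$ and $P$. Proposition 6.1 then applies to the factor on $P$ as well.

In all cases we can replace $h$ by an admissible word whose letters have smaller weight. This again contradicts minimality. ∎

*Proof of Theorem 1.1.* As above, we may assume that $K_i=\mathrm{Tw}(Y_i)$. Closed surfaces of genus at least two are covered by Theorem 1.2. The sphere and the disc are trivial. The mapping class group of the torus is virtually free, so [RZ93] applies.

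Let $S$ be any other compact surface. Glue a one-holed torus to each boundary component, giving a closed surface $S'$ of genus at least two. The map $\mathrm{Mod}(S)\to\mathrm{Mod}(S')$ is injective [FM12, Theorem 3.18] and takes twist subgroups to twist subgroups. Separability therefore pulls back from $\mathrm{Mod}(S')$.

If $S$ has punctures, replace them by boundary components to get a compact surface $\bar S$. Then $\mathrm{Mod}(\bar S)$ maps onto the pure mapping class group of $S$, with kernel generated by the new boundary twists [FM12, Proposition 3.19]. The full preimage of $K_1\cdots K_n$ is again a product of twist subgroups, so it is separable. Hence $K_1\cdots K_n$ is separable in the pure mapping class group, which has finite index in $\mathrm{Mod}(S)$. ∎

## 8 Applications

*Proof of Corollary 1.3.* The braid group is the mapping class group of a punctured disc. A parabolic subgroup is the product of the braid groups of a family $Y$ of disjoint subdiscs. Its pure subgroup is $\mathrm{Tw}(Y)$, so it is geometric. ∎

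*Proof of Corollary 1.4.* The group $\mathrm{Mod}(S)$ is finitely presented, and geometric subgroups are finitely generated. Given $g$, search in parallel for an expression of $g$ as an element of the product, and for a finite quotient in which $g$ lies outside the image of the product. By Theorem 1.1, one of the searches terminates. ∎

*Proof of Corollary 1.5.* By [She24, Proposition 1.3], balls are separable for any cocompact action on a graph in which all products of vertex stabilisers are separable. Theorem 1.1 supplies this hypothesis. For the three named graphs, the change of coordinates principle gives cocompactness, and each vertex stabiliser contains the twist subgroup of the complementary subsurface and the adjacent annuli with finite index. ∎
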